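\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Lattice stretching multistability and the cascade of force plateaus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stretched chain with Morse bonds and harmonic second-neighbor springs has only a uniform and a
dimerized phase, with at most one force plateau between them. We study this chain with springs of
all ranges, of stiffness $K\lambda^{k-2}$ between $k$th neighbors, for a class of convex-concave
bond potentials $V$ that includes the Morse and Lennard-Jones ones. No continuum or piecewise linear
approximation is made. A periodic ground state is proved to exist for all parameters and stretching
forces. Periods one and two suffice if $\lambda V''(0)\le K$. In general, the number of plateaus is
decided by the bond stiffness at the end of the uniform branch: it is locally finite if this
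stiffness is below $K/\lambda$ and infinite if it is above. Under explicit weak-coupling conditions
the whole phase diagram is found. Each phase has one long bond per period, and the periods
$\ldots,4,3,2,1$ all occur in this order, separated by plateaus. For the Morse chain with small $K$,
the two regimes meet at $\lambda V''(0)=K[1+O(\sqrt K)]$.
\end{abstract}

\maketitle

\section{Introduction}

The stretching of a chain with Morse bonds and harmonic second-neighbor springs of stiffness $K$ was
studied by Christiansen, Savin, and Zolotaryuk \cite{csz}. They found that the uniform state gives
way to a doubly degenerate state with alternating bonds. For $K<K_0$, where $K_0$ is one eighth of
the bond stiffness, the two states coexist along a single plateau of the force-stretching diagram.
This two-phase mechanism has been applied to DNA and the $\alpha$ helix \cite{csz,skmo}. For
couplings of range two, it is known rigorously that no period longer than two is needed
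\cite{pp,bc}.

Longer springs can change this picture for a simple reason. A long bond passes its load to the
springs that bridge it. If these have range two, two long bonds separated by a short one share no
spring. Longer springs are shared, so that the long bonds repel each other, and this repulsion
competes with the interaction carried by the short bonds. We therefore consider the energy
\begin{equation}
E_N=\sum_{n=1}^N\Big[V(y_n)+\frac K2\sum_{k\ge2}\lambda^{k-2}(y_n+\dots+y_{n+k-1})^2\Big],
\qquad K>0,\quad 0<\lambda<1. \label{E}
\end{equation}
Here $y_n=x_{n+1}-x_n-r_0$ is the elongation of the $n$th bond. The boundary conditions are cyclic,
$y_{n+N}=y_n$, and such a configuration is called a ring. The model of Ref.~\cite{csz} is the limit
$\lambda\to0$.

The closest results are those of Novak and Truskinovsky \cite{nt} and of Braides, Causin, Solci, and
Truskinovsky \cite{bcst}. The theory of Ref.~\cite{bcst} is developed for potentials made of two
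convex branches. For exponential couplings it gives a complete solution when the second branch is
flat, and phases with one broken bond per period already appear there. In that case the tension of a
broken bond is known in advance. The chain then splits into independent segments, and quasiperiodic
mixtures of segments are optimal too. A Morse bond has a strictly concave branch, so the tensions of
the long bonds are unknown and the segments remain coupled. Modulated phases of other smooth
nonconvex chains have been found numerically \cite{mhc}.

We obtain four results for smooth convex-concave bonds. (A) A periodic ground state always exists,
and at fixed length at most two periodic phases are needed. (B) The description of Ref.~\cite{csz} by
periods one and two is exact for $\lambda V''(0)\le K$. (C) Apart from one borderline case, a single
inequality decides whether there is an infinite cascade of plateaus. (D) At weak coupling all phases
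and their order are determined, and mixing them costs energy.

Two of our tools have a long history. One is the reduction of an exponential coupling to a local one
\cite{baker,sk,bcst}. The other is reflection, which has been used to prove periodicity for even
double-well potentials \cite{muller,gll}. Our potential has no such symmetry. Its place is taken by
concavity, combined with a maximum principle that locates the bonds at which one may reflect.

In Sec.~II we bring the model to a local form. Results (A) and (B) are derived in Sec.~III, result
(C) in Sec.~IV, and result (D) in Sec.~V, where static solitons are also constructed. Explicit
parameter ranges are given in Sec.~VI, and Sec.~VII contains the conclusions.

\section{The model and its local form}

We assume that $V$ is real analytic on $(y_-,\infty)$, where $-\infty\le y_-<0$, and infinite
elsewhere. It satisfies $V(0)=0$ and $yV'(y)>0$ for $y\ne0$, and $V,V''\to+\infty$ as $y\to y_-$.
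The stiffness $V''$ decreases strictly up to an inflection point and is negative beyond it.

Under a force $F\ge0$ the enthalpy is $G_N=E_N-F\sum y_n$. Let $g(F)$ be the infimum of $G_N/N$ over
all rings of all sizes. A \emph{ground state} is a ring that attains it. The function $g$ is
concave, and the mean elongation $\rho$ of a ground state lies between the one-sided derivatives of
$-g$. Hence $\rho$ does not decrease with $F$. A \emph{plateau} corresponds to a corner of $g$.

On a wave of wave number $\vartheta$, the springs have the stiffness
\begin{equation}
J(\vartheta)=K\sum_{k\ge2}\lambda^{k-2}\frac{1-\cos k\vartheta}{1-\cos\vartheta}
=\frac1{a+2b(1-\cos\vartheta)}-\kappa, \label{J}
\end{equation}
where
\begin{equation}
\kappa=\frac K\lambda,\qquad a=\frac{(1-\lambda)^3}{\kappa(1+\lambda)},\qquad
b=\frac{\lambda(1-\lambda)}{\kappa(1+\lambda)},\qquad \kappa(a+4b)=1-\lambda^2. \label{ab}
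\end{equation}
The maximum, minimum, and mean of $J$ are
\begin{equation}
J_0=\frac1a-\kappa,\qquad J_\pi=\frac1{a+4b}-\kappa=\frac{K\lambda}{1-\lambda^2},\qquad
\bar J=\frac{K(2-\lambda)}{(1-\lambda)^2}.
\end{equation}
Since $J_\pi>0$, each $G_N$ has a minimizer and $g$ is finite. A ground state may be repeated many
times, after which one bond may be changed by an amount $z$. Therefore each of its elongations $y$
passes the test
\begin{equation}
V(y+z)-V(y)-V'(y)z+\tfrac12\bar Jz^2\ge0\quad\text{for all }z. \label{test}
\end{equation}

Put $U(y)=V(y)-\kappa y^2/2$ and $\Delta\sigma_n=\sigma_{n+1}-2\sigma_n+\sigma_{n-1}$. The change of
variables
\begin{equation}
y_n=a(F-\sigma_n)+b\Delta\sigma_n \label{y}
\end{equation}
is invertible on every ring. By Eq.~(\ref{J}), it gives
\begin{equation}
G_N=\sum_n\Big[U(y_n)-\sigma_ny_n-\frac a2(F-\sigma_n)^2-\frac b2(\sigma_{n+1}-\sigma_n)^2\Big].
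\label{G}
\end{equation}
The equilibrium equations become $U'(y_n)=\sigma_n$, and we call $\sigma_n$ the tension.

Define $y_*$ by $V''(y_*)=\kappa$. The function $U'$ has its maximum $\sigma_*$ at $y_*$ and
decreases to $-\infty$ on both sides. For $t\le\sigma_*$, the equation $U'(y)=t$ has an increasing
root $h(t)\le y_*$ and a decreasing root $s(t)\ge y_*$. A bond is called \emph{hard} if $y\le y_*$
and \emph{soft} otherwise. Since $U'>t$ exactly between the two roots,
\begin{equation}
U(y)-ty\le U(s(t))-ts(t)\quad\text{for all }y\ge h(t), \label{tan}
\end{equation}
with equality only at $y=s(t)$. For $t\le\sigma_*$ we also define
\begin{equation}
P(t)=\int_t^{\sigma_*}(s-h)\,dt'\ge0,\qquad q(t)=th(t)-U(h(t))+\frac a2(F-t)^2 .
\end{equation}
Here $P(t)$ is the difference between the values of $U(y)-ty$ at $s(t)$ and at $h(t)$. We have
$q'=h(t)-a(F-t)$ and $q''>a$. Let $\sigma_u$ minimize $q$ on $(-\infty,\sigma_*]$. For
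$F\le F_*\doteq\sigma_*+y_*/a$, it is the tension of the uniform hard equilibrium, whose elongation
is $y_u=a(F-\sigma_u)$ and whose enthalpy per bond is $g_u=-q(\sigma_u)$.

In any equilibrium,
\begin{equation}
b\Delta\sigma_n-q'(\sigma_n)=y_n-h(\sigma_n)\ge0, \label{EL}
\end{equation}
with equality on the hard bonds. At the largest tension this gives $q'\le0$. Therefore
\begin{equation}
\sigma_n\le\sigma_u,\qquad a(F-\sigma_n)\ge h(\sigma_n)\qquad\text{for all }n. \label{max}
\end{equation}
If there is no soft bond, then also $q'\ge0$ at the smallest tension, and the state is uniform.

The tensions are bounded below as well. If the smallest one, $\sigma_n$, is less than $F$, then
$y_n>0$, and hence
$\sigma_n>-\kappa y_n\ge-\kappa[a(F-\sigma_n)+2b(\sigma_*-\sigma_n)]$.
This is a lower bound because $\kappa(a+2b)<1$. Thus the tensions of all equilibrium rings lie in
one compact interval as long as $F$ is bounded.

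Next we construct trial states. Choose levels $t_n\le\sigma_*$, and let $f$ minimize the strictly
convex function
\begin{equation}
Q(f)=\sum_n\Big[q(f_n)+\frac b2(f_{n+1}-f_n)^2\Big]\quad\text{subject to }f_n\le t_n. \label{Q}
\end{equation}
The ring (\ref{y}) with $\sigma=f$ has $y_n-h(f_n)=-\partial Q/\partial f_n\ge0$, with equality
where $f_n<t_n$. Equations (\ref{G}) and (\ref{tan}) give
\begin{equation}
Ng\le G_N\le\sum_nP(t_n)-Q(f). \label{trial}
\end{equation}
By Eq.~(\ref{EL}), every equilibrium is obtained in this way, with $t_n=\sigma_n$ on its soft bonds
and $t_n=\sigma_*$ elsewhere. The second inequality is then an equality. Whenever we prescribe only
some of the levels, the others are understood to be $\sigma_*$.

Finally, for a segment of length $\ell$ put
\begin{align}
S_\ell(t,t')&=\min\Big\{\frac12\sum_{j=0}^{\ell-1}\big[q(f_j)+q(f_{j+1})+b(f_{j+1}-f_j)^2\big]:
\ f_0=t,\ f_\ell=t',\ f_j\le\sigma_*\Big\},\nonumber\\
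\Phi_\ell(t,t')&=\tfrac12[P(t)+P(t')]-S_\ell(t,t'). \label{Phi}
\end{align}
An equilibrium whose successive soft bonds have tensions $t_i$ and spacings $\ell_i$ has the
enthalpy
\begin{equation}
G_N=\sum_i\Phi_{\ell_i}(t_i,t_{i+1}). \label{seg}
\end{equation}

\section{Periodicity of the ground state under stretching}

Cut a ring into cells at some of its bonds. Continue the tensions of a cell of length $\ell$ evenly
about both of its ends. This gives a mirror ring of $2\ell$ bonds. The interior bonds keep their
elongations. A cut bond $n$ gets the elongations
\begin{equation}
y_n^\pm=a(F-\sigma_n)+2b(\sigma_{n\pm1}-\sigma_n),\qquad y_n^++y_n^-=2y_n,
\end{equation}
in the mirror rings of the two adjacent cells. Equation (\ref{G}) yields the identity
\begin{equation}
G_N-\frac12\sum_{\rm cells}G_{2\ell}
=\sum_{\rm cuts}\Big[U(y_n)-\frac{U(y_n^+)+U(y_n^-)}2\Big]. \label{cut}
\end{equation}

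Take an equilibrium and cut it at all local minima of the tension, that is, wherever
$\sigma_{n\pm1}\ge\sigma_n$. There Eq.~(\ref{max}) gives $y_n^\pm\ge h(\sigma_n)$. For a soft bond,
the bracket in Eq.~(\ref{cut}) is nonnegative by Eq.~(\ref{tan}). For a hard bond we have
$y_n=h(\sigma_n)$, so that $y_n^\pm=y_n$ and the bracket vanishes. Hence some mirror ring has no
greater enthalpy per bond than the original ring.

We call these mirror rings \emph{simple}. Their only tension minima are the two mirror bonds.
Between these, the tension rises strictly and then falls strictly, with at most one tie at the top.
Its total variation is therefore bounded independently of $\ell$. The numbers $y_n$, $y_n^\pm$ at the
cuts, and $a(F-\sigma_n)$ are bounded and are not less than $h(\sigma_n)$, so $U$ is Lipschitz on
their range. It follows from Eqs.~(\ref{y}) and (\ref{G}) that
\begin{equation}
\tfrac12G_{2\ell}=\sum_{n=1}^{\ell}g_1\big(a(F-\sigma_n)\big)+O(1),\qquad
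g_1(y)=V(y)+\tfrac12J_0y^2-Fy, \label{long}
\end{equation}
where $g_1$ is the enthalpy per bond of a uniform state.

Now take minimizers with $G_N/N\to g$ and replace them by simple rings. If $\ell$ stays bounded along
a subsequence, a limit of these rings is a ground state. If $\ell\to\infty$, Eq.~(\ref{long}) gives
$g\ge\min g_1$, so that a uniform state is a ground state. Cutting once more, we obtain a simple
ground state in either case.

There is at most one uniform ground state at a given force. Indeed, the state with alternating
elongations $\rho\pm u$ has the enthalpy per bond
\begin{equation}
g_2=\tfrac12[V(\rho+u)+V(\rho-u)]+\tfrac12J_0\rho^2+\tfrac12J_\pi u^2-F\rho, \label{g2}
\end{equation}
which is below the mean of $g_1(\rho\pm u)$ by $(J_0-J_\pi)u^2/2$. Together with Eq.~(\ref{long}),
this gives the following fact.

($*$) If simple ground states at forces $F_k\to F$ have $\ell\to\infty$, then a uniform state $y$ is
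a ground state at $F$, and $y_n\to y$ on all but a vanishing fraction of the bonds.

Let the force approach a corner of $g$ from either side. By compactness if $\ell$ is bounded, and by
($*$) otherwise, each end of the plateau is the mean elongation of a ground state. Two long domains of
these states can be joined at a cost $O(1)$. On the other hand, $E_N/N\ge g(F)+F\rho$ for every ring.
Since $g(0)=0$ and $-F^2/2J_0\le g\le\min g_1$, the slopes of $-g$ cover all $\rho\ge0$. Thus we have
proved:

\medskip\noindent
(A) \emph{For all $K$, $\lambda$, and $F\ge0$ there is a periodic, mirror-symmetric ground state. At
any fixed mean elongation $\rho\ge0$, the least energy per bond in the limit $N\to\infty$ is attained
by one periodic phase or by two coexisting ones.}
\medskip

Suppose next that $\kappa\ge V''(0)$, so that $y_*\le0$. For $y<y_*$, replace $U$ by its tangent at
$y_*$. The new function $\underline U\le U$ is concave on the whole line. The potential
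$\underline V=\underline U+\kappa y^2/2$ still satisfies $y\underline V'(y)>0$ for $y\neq0$. For this
potential we may cut at every bond in Eq.~(\ref{cut}). Hence $G_N/N\ge\min\underline g_2$, where
$\underline g_2$ is the function (\ref{g2}) with $\underline V$ in place of $V$.

Both elongations of a minimizer of $\underline g_2$ solve
$\underline V'(y)+J_\pi y=F-(J_0-J_\pi)\rho$. They therefore have the sign of the right side, and
$F$ then has this sign too. For $F>0$ they are positive, and there $\underline V=V$. So the lower
bound is attained. In any ground state, equality requires $y_n^\pm>0$ for all $n$. Strict concavity
then gives $y_n^+=y_n^-$, that is, $\sigma_{n+1}=\sigma_{n-1}$. Thus:

\medskip\noindent
(B) \emph{If $\lambda V''(0)\le K$, every ground state is uniform or dimerized, and $g=\min g_2$.}
\medskip

As $\lambda\to0$ we have $J_0\to4K$ and $J_\pi\to0$, and Eq.~(\ref{g2}) reduces to the energies
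compared in Ref.~\cite{csz}.

\section{Splitting of the plateau into an infinite cascade}

Let $[0,F_c]$ be the largest interval of forces on which a uniform ground state exists. By
uniqueness, its elongation grows continuously from $0$ to a value $y_c$. There is no plateau below
$F_c$. We may therefore assume that $F_c$ is finite.

First, the uniform state $y$ in ($*$) cannot be soft. Suppose that it is. Its stability against
alternation gives $V''(y)+J_\pi\ge0$, or $s'\le-(a+4b)$ at its tension. For large $\ell$ there are
four consecutive bonds close to $y$ on which the tension is strictly monotone. For the differences
$v_n=\sigma_{n+1}-\sigma_n$, Eq.~(\ref{y}) gives
\begin{equation}
b(v_{n+1}+v_{n-1})=[a+2b+s'(\xi)]\,v_n
\end{equation}
with $\xi$ between $\sigma_n$ and $\sigma_{n+1}$. The bracket is negative, while the three
differences have the same sign. This is a contradiction.

Consider now a compact force interval on which no uniform hard state is a ground state. We have shown
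that simple ground states have bounded periods there. Hence $g$ is the minimum of finitely many
analytic functions over compact boxes, and it is globally subanalytic. A globally subanalytic function
of one variable is continuously differentiable outside a finite set \cite{vdm}. So the interval
contains finitely many plateaus. If $y_c>y_*$, this applies to every compact subinterval of
$[F_c,\infty)$.

For the rest of this section let $y_c<y_*$, so that $F_c<F_*$. Equations (\ref{y}) and (\ref{max})
give $\rho\ge y_u$. Hence $g_u-g$ is nondecreasing, and it is positive on $(F_c,F_*]$. Every ground
state above $F_c$ thus has soft bonds, and plateaus can accumulate only at $F_c$. Put $F=F_c+\eta$
with small $\eta\ge0$. Below, $c$ and $C$ denote positive constants independent of $\eta$ and $\ell$.

\emph{An isolated soft bond.} For $t\le\sigma_u$, let $\phi_j(t)$, $j\ge0$, minimize the sum in
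Eq.~(\ref{Phi}) on a half-line, with $\phi_0=t$ and with $\tilde q=q-q(\sigma_u)$ in place of $q$.
Call the minimum $A(t)$. Truncation shows that $t\le\phi_j\le\sigma_u<\sigma_*$, so that
$b\Delta\phi_j=q'(\phi_j)$ for $j\ge1$. We have $a<q''\le C$ and $b(\lambda+\lambda^{-1}-2)=a$.
For bounded $t$, the maximum principle therefore gives
\begin{equation}
\mu^j(\sigma_u-t)\le\sigma_u-\phi_j(t)\le\lambda^j(\sigma_u-t) \label{decay}
\end{equation}
with some $\mu>0$. A matrix $-b\Delta+\mathrm{diag}(c_j)$ with $c_j\ge a$ has an inverse of norm at
most $1/a$ on summable sequences. By the implicit function theorem, the functions
\begin{equation}
\Gamma(t,F)=\tfrac12P(t)-A(t),\qquad
m(t,F)=-\partial_F\Gamma=\frac a2(\sigma_u-t)+a\sum_{j\ge1}(\sigma_u-\phi_j)
\end{equation}
are analytic. They are half the excess enthalpy and half the excess length of an isolated soft bond.

Let $t,t'$ lie in a compact set below $\sigma_u$. Join $\phi_j(t)$ and $\phi_{\ell-j}(t')$ at the
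middle of a segment. The result solves $b\Delta f=q'(f)$ up to an error $O(\lambda^{\ell/2})$ at two
sites. By the same inverse bound, its summed distance from the minimizer in $S_\ell(t,t')$ is
$O(\lambda^{\ell/2})$. For large $\ell$ that minimizer therefore rises from both ends, and its even
continuation solves problem (\ref{Q}) with the levels $t,t'$. Equation (\ref{trial}) gives
\begin{equation}
\ell(g-g_u)\le\Phi_\ell(t,t')-\ell g_u=\Gamma(t,F)+\Gamma(t',F)+O(\lambda^{\ell/2}). \label{glue}
\end{equation}
Letting $\ell\to\infty$ at $F=F_c$, we find $\Gamma(t,F_c)\ge0$.

\emph{Repulsion of soft bonds.} Let $i$ and $j$ be soft bonds of a ground state, at distance $d$
along the ring. Let $f$ solve problem (\ref{Q}) for this state with the level at $i$ raised to
$\sigma_*$. Equation (\ref{trial}) gives $P(\sigma_i)\le Q(\sigma)-Q(f)$. Put
$\psi_n=\phi_{{\rm dist}(n,i)}(\sigma_i)$. The sequence $\min(f,\psi)$ obeys all the original
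constraints, and comparison term by term shows that
\[
Q(\sigma)\le Q(\min(f,\psi))\le Q(f)+Q(\psi)-Q(\max(f,\psi)).
\]
We have $Q(\psi)\le Nq(\sigma_u)+2A(\sigma_i)$. In $Q(\max(f,\psi))-Nq(\sigma_u)$ we keep only the
on-site term at $j$, where $f_j\le\sigma_j$. The result is
\begin{equation}
2\Gamma(\sigma_i,F)+\tilde q\big(\max\{\sigma_j,\phi_d(\sigma_i)\}\big)\le0. \label{rep}
\end{equation}
A ring can be doubled, so $\Gamma(\sigma_i,F)\le0$ holds for every soft bond. Since
$\Gamma(\sigma_u,F)=P(\sigma_u)/2>0$, all soft tensions lie in a fixed compact interval $T$ below
$\sigma_u(F_c)$. Equations (\ref{decay}) and (\ref{rep}) now give
\begin{equation}
0\le\Gamma(\sigma_i,F_c)\le C\eta,\qquad \mu^{2d}\le C\eta. \label{far}
\end{equation}
The analytic function $\Gamma(\cdot,F_c)$ therefore has a nonempty finite set of zeros $t_\alpha$ in
$T$, each of finite order. Every soft tension is within $C\eta^\theta$ of one of them, for some
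$\theta>0$.

\emph{Period and elongation.} For small $\eta>0$ the soft bonds are far apart, so each of them is a
local minimum of the tension. A hard bond is never such a minimum. Otherwise Eqs.~(\ref{EL}) and
(\ref{max}) would force $\sigma=\sigma_u$ there, then at its neighbors, and so on along the ring.
Hence the soft bonds of a simple ground state are exactly its mirror bonds, $0$ and $\ell$.

For $t=\sigma_0$ and $t'=\sigma_\ell$, relation (\ref{glue}) is then an equality. Subtracting it
from the inequality for $\ell-1$ gives $g_u-g\le C\lambda^{\ell/2}$. For $t=t'=t_\alpha$, relation
(\ref{glue}) gives $\ell(g_u-g)\ge c\eta-C\lambda^{\ell/2}$. With Eq.~(\ref{far}) we obtain
\begin{equation}
c\mu^{2\ell}\le\eta\le C\ell\lambda^{\ell/2}.
\end{equation}
Averaging Eq.~(\ref{y}) over the ring, we conclude that, for some $\nu<1$,
\begin{equation}
\rho=y_u+\frac{m(\sigma_0,F)+m(\sigma_\ell,F)}\ell+O(\lambda^{\ell/2})
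=y_c+\frac{m_\alpha+m_\beta}\ell+O(\nu^\ell), \label{rho}
\end{equation}
where $m_\alpha=m(t_\alpha,F_c)>0$ takes finitely many values.

In particular $\rho\to y_c$ as $\eta\to0$, so there is no plateau at $F_c$ itself. Any elongation
that is not on a plateau belongs to a simple ground state. If it lies in $(y_c,y_c+\delta)$ with
$\delta$ small, it has the form (\ref{rho}) with $\ell\ge c/\delta$. Such values fill a set of measure
$O(e^{-c/\delta})$. Hence plateaus meet every such interval, although none of them reaches $y_c$.
Since $y_c<y_*$ means $V''(y_c)>\kappa$, we have proved:

\medskip\noindent
(C) \emph{If $V''(y_c)<K/\lambda$, every bounded force interval contains finitely many plateaus. If
$V''(y_c)>K/\lambda$, there are infinitely many, and $F_c$ is their only finite accumulation point.
They cover $(y_c,y_c+\delta)$ up to a set of measure $O(e^{-c/\delta})$. As $F\downarrow F_c$, the
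excess elongation $\rho-y_c$ lies between two constant multiples of $1/|\ln(F-F_c)|$.}

\section{Multistability, heterogeneity, and topological solitons}

To find the whole diagram, we assume that there is a $y_s>y_*$ such that
\begin{equation}
V''(y)+J_\pi>0\ \text{ for }y\ge y_s,\qquad
\text{every }y\in[y_*,y_s]\text{ fails the test (\ref{test})}. \label{weak}
\end{equation}
These conditions are verified at weak coupling in Sec.~VI. Every $y\le0$ passes the test, so
$y_*>0$. The uniform branch cannot reach $y_*$, so $y_c<y_*$. The soft bonds of a ground state are
longer than $y_s$, and their tensions do not exceed $\bar\sigma=\min\{\sigma_u,U'(y_s)\}$. The first
condition in (\ref{weak}) gives
\begin{equation}
s'(t)<-(a+4b)\qquad\text{for }t\le\bar\sigma. \label{sp}
\end{equation}

\emph{Optimal segments.} Write $\Phi_\ell(t,t')=R(t)+R(t')+\Psi_\ell(t,t')$, where
$R=(P-q)/2-bt^2$. Then $2R'=aF-s(t)-(a+4b)t$, so $R$ is strictly convex for $t\le\bar\sigma$. Since
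$s(t)>-t/\kappa$, Eq.~(\ref{ab}) shows that $R'\to-\infty$ as $t\to-\infty$. The function
$\Psi_\ell$ is a maximum, over the interior values $f_j$, of convex quadratic functions of $(t,t')$.
In particular $\Psi_1=b(t+t')^2/2$. Hence $\Phi_\ell$ is strictly convex and coercive on
$t,t'\le\bar\sigma$. By symmetry its minimizer has the form $(\tau_\ell,\tau_\ell)$. The minimum
$e_\ell(F)$ is continuous in $F$.

Apply Eq.~(\ref{trial}) to a ring of $\ell$ bonds with the single level $\tau_\ell$. This constraint
is active because $\tau_\ell\le\sigma_u$. We obtain
\begin{equation}
X_\ell\doteq e_\ell-\ell g\ge0 .
\end{equation}
Let $L(F)$ be the set of $\ell$ with $X_\ell=0$. For $\ell\in L(F)$ the trial ring is a ground state.
Equality in Eq.~(\ref{tan}) shows that it has exactly one soft bond, and its tension profile is even
about that bond. We call it the $\ell$-phase. Conversely, by Eq.~(\ref{seg}), each segment of a
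ground state with soft bonds has a length $\ell\in L(F)$ and the tension $\tau_\ell$ at both ends. So
$L(F)$ is nonempty for $F>F_c$.

\emph{Convexity in the period.} For $\ell\ge2$, cut the minimizer in $S_\ell(t,t')$ at the position
$(\ell-1)/2$ and complete each piece by its mirror image. If the cut is at a site, the two new sums
add up to $2S_\ell$. If it is between two sites, they add up to no more than this, since only a
gradient term is lost. Hence $2S_\ell(t,t')\ge S_{\ell-1}(t,t)+S_{\ell+1}(t',t')$, and
\begin{equation}
2e_\ell\le2\Phi_\ell(\tau_{\ell-1},\tau_{\ell+1})\le e_{\ell-1}+e_{\ell+1}. \label{conv}
\end{equation}
The sequence $X_\ell$ is thus convex, and $L(F)$ consists of consecutive integers.

\emph{Comparison of coexisting phases.} Let $\ell$ and $\ell+1$ belong to $L(F)$. Denote the tensions
of the two phases by $f$ and $\hat f$, each with a soft bond at $0$, and put $v=\hat f-f$. Equation
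(\ref{y}) at $n=0$ gives $2bv_1=[a+2b+s'(\xi)]v_0$ with $\xi\le\bar\sigma$. By Eqs.~(\ref{sp}) and
(\ref{EL}),
\begin{equation}
v_1=-c_0v_0\ \text{ with }c_0>1,\qquad
b\Delta v_n=c_nv_n\ \text{ with }c_n>0\quad(1\le n<\ell). \label{v}
\end{equation}
The profile $\hat f$ is concave, symmetric, and nonconstant on $[0,\ell+1]$, so
$\hat f_\ell>\hat f_0$. If $v_0\ge0$, induction in Eq.~(\ref{v}) gives $v_\ell\le0$. Then
$\hat f_\ell\le f_\ell=f_0\le\hat f_0$, which is impossible. Hence $v_0<0$, $v_0+v_1>0$, and $v_n>0$
for $1\le n\le\ell$.

It follows that $\hat f$ has a larger mean than $f$. For $\ell=1$ this is the inequality $v_0+v_1>0$.
For $\ell\ge2$, the sum of $v_n$ over the $\ell$ sites
$-\lfloor(\ell-1)/2\rfloor\le n\le\lfloor\ell/2\rfloor$ is positive. The one site missing from a
full period of $\hat f$ carries its maximum, so adding it does not lower the mean. Therefore the two
phases satisfy
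\begin{equation}
\tau_{\ell+1}<\tau_\ell,\qquad\rho_{\ell+1}<\rho_\ell. \label{order}
\end{equation}

The first inequality forbids segments of different lengths in one ground state. It also forbids three
elements in $L(F)$, because equality in Eq.~(\ref{conv}) would imply $\tau_{\ell+1}=\tau_\ell$.

By the continuity and convexity of $X_\ell$, we have $L(F')\subset L(F)$ for $F'$ near any $F>F_c$.
Suppose that $L(F)=\{\ell,\ell+1\}$. A ground state at $F'>F$ has $\rho\ge\rho_\ell(F)$, whereas an
$(\ell+1)$-phase would have $\rho\to\rho_{\ell+1}(F)$ as $F'\to F$. Hence $L=\{\ell\}$ just above
$F$, and in the same way $L=\{\ell+1\}$ just below. The period is thus a step function of the force
that drops by one at each step. By Sec.~IV it diverges as $F\downarrow F_c$.

It remains to see that the period reaches one. Let $y_p$ minimize $V(y)+J_\pi y^2/2-py$. Since
$J(\vartheta)\ge J_\pi$, the uniform state $y_p$ is a ground state at
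\begin{equation}
F=p+(J_0-J_\pi)y_p, \label{top}
\end{equation}
and it is soft for large $p$. For $F\le F_c$, every ground state has $\rho=y_u$ and is uniform by
Eq.~(\ref{max}). Finally, both ends of a plateau are attained by ground states, so there is no
plateau where $L(F)$ has one element. Thus:

\medskip\noindent
(D) \emph{Under conditions (\ref{weak}) there are forces $F_1>F_2>\cdots$ that decrease to $F_c$ and
have the following properties. For $F\le F_c$ the only ground state is uniform and hard. For
$F_\ell<F<F_{\ell-1}$, where $F_0=\infty$, the only ground states are the $\ell$ translates of the
$\ell$-phase. At $F_\ell$ exactly the phases $\ell$ and $\ell+1$ coexist, along a plateau of positive
width. There are no other plateaus.}
\medskip

The phases do not mix on a fine scale. Consider, at $F=F_\ell$, an equilibrium with soft bonds but no
bond in $[y_*,y_s]$. By Eq.~(\ref{seg}), $G_N-Ng$ is a sum of nonnegative excesses of its segments. A
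segment of length other than $\ell$ or $\ell+1$ has an excess bounded away from zero, by the convexity
of $X$. Where segments of lengths $\ell$ and $\ell+1$ meet, their common tension misses one of the two
optimal values by at least $(\tau_\ell-\tau_{\ell+1})/2$. So each junction of unequal segments costs
at least a fixed positive amount. A fine mixture, periodic or not, has an extensive excess, while two
large domains cost $O(1)$. The heterogeneous stretching of Ref.~\cite{csz} is thus repeated on every
plateau, and the degeneracy of mixtures found in Ref.~\cite{bcst} is lifted.

The degenerate ground states support static topological solitons. Let $L(F)=\{\ell\}$ with
$\ell\ge2$, and minimize $G_N$ for large $N$ not divisible by $\ell$. The excess $G_N-Ng$ is bounded
in $N$. No bond lies in $[y_*,y_s]$, because the coefficient in the one-bond test on a ring tends to
$\bar J$. The segments have bounded lengths, since $X$ grows linearly, and one of them has a length
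other than $\ell$. Center the ring on this segment and let $N\to\infty$ along a subsequence.

The limit is an equilibrium whose enthalpy (\ref{G}) cannot be lowered by changing finitely many
$\sigma_n$. Its segment excesses have a finite positive sum. It therefore approaches a translate of the
$\ell$-phase at each end. If the two translates were equal, substituting this translate on a long
central interval would lower the enthalpy. Hence they differ, and the limit is a kink joining two
distinct ground states.

\section{Examples: Lennard-Jones and Morse chains}

Conditions (\ref{weak}) hold at any fixed $\lambda$ and small $K$ whenever $V(\infty)$ is finite and
$y^2V''(y)\to0$ as $y\to\infty$. This includes the Lennard-Jones potential. To see it, take
$y_s=\delta/\sqrt K$, with $\delta$ so small that $\bar Jy_s^2<V(\infty)$. The first condition holds
for small $K$. Choose $y_1$ such that $V-yV'\ge V(\infty)/2$ for $y\ge y_1$. On $[y_1,y_s]$ the test
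(\ref{test}) fails with $z=-y$. On $[y_*,y_1]$ the derivative $V'$ is bounded away from zero, and the
test fails for small $K$ with $z=V'(y)/\bar J$.

For the Morse potential $V=(1-e^{-y})^2$, written in the units of Ref.~\cite{csz}, these estimates
become explicit. Result (B) holds for $\lambda\le K/2$. For $\lambda>K/2$ put $w=e^{-y}$. Then $y_*$
corresponds to $w_*=(1+\sqrt{1+4K/\lambda})/4\in(1/2,1)$. With $z=V'(y)/\bar J$, the test fails at
$y>0$ whenever
\[
\bar J\le\chi(w)\doteq\frac{V'^2}{2(1-V)}=\frac{2w(1-w)^2}{2-w}.
\]
By (C), there are infinitely many plateaus if
\begin{equation}
\lambda>K/2\quad\text{and}\quad\bar J\le\chi(w_*). \label{M1}
\end{equation}
Other choices of $z$ enlarge this range. For the value $K=0.05$ used in Ref.~\cite{csz} and
$\lambda=0.2$, the left side of Eq.~(\ref{test}) at $y=y_*$ and $z=3$ is about $-0.019$. So the
cascade occurs there as well.

The complete diagram (D) holds if, in addition to (\ref{M1}),
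\begin{equation}
\bar J\ln^2(2/J_\pi)\le1. \label{M2}
\end{equation}
Indeed, take $y_s=\ln(2/J_\pi)$. The first condition in (\ref{weak}) follows from $V''>-2e^{-y}$. The
function $\chi$ is log-concave on $(0,1)$ and decreases for $w\ge1/2$. Hence
$\bar J\le\chi(1/2)=1/6$. Since $J_\pi\le\bar J/9$, we get $y_s\ge\ln108$, and Eq.~(\ref{M2}) gives
$\bar J<0.046<\chi(e^{-3})$. By log-concavity the test fails on all of $[y_*,3]$. On $[3,y_s]$ it
fails with $z=-y$, because there $V-yV'>0.6$ and $\bar Jy^2/2\le1/2$. For example, $K=0.005$ and
$\lambda=0.2$ satisfy (\ref{M1}) and (\ref{M2}).

These conditions show that the bound in (B) is asymptotically sharp. Fix $\lambda_1<1$, let $K\to0$,
and suppose that
\begin{equation}
\tfrac12K(1+4\sqrt K)\le\lambda\le\lambda_1. \label{sharp}
\end{equation}
For $\lambda\le K$ we have $\bar J=[2+o(1)]K$ and $\chi(w_*)\ge[32/9+o(1)]K$. For $\lambda\ge K$,
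the value $\chi(w_*)$ is bounded away from zero and $\bar J=O(K)$. Also $J_\pi\ge K^2/2$, which gives
Eq.~(\ref{M2}). Thus for small $K$ only periods one and two can occur when $\lambda\le K/2$, while all
periods occur throughout the range (\ref{sharp}). In terms of the stiffnesses $K_1=V''(0)$, $K_2=K$,
and $K_3=K\lambda$, the threshold is $K_1K_3\simeq K_2^2$.

The plateau forces of the Morse chain can be computed for $K\to0$ at fixed $\lambda$ and $\ell$. With
$p=2\sqrt{J_\pi}$, the minimum defining $y_p$ is below $-1$, so that $1/p\le y_p\le2p/J_\pi$.
Equation (\ref{top}) then gives $F_\ell\le F_1=O(\sqrt K)$. At such forces, $G_\ell\le0$ implies
$y_n=O(K^{-1/2})$ in the $\ell$-phase. The equilibrium equations then give $V'(y_n)=O(\sqrt K)$, so
the hard bonds have $y_n=O(\sqrt K)$. The long bond exceeds $y_s$, so $1-V$ and $V'$ are $O(K)$ there.
The springs resist the opening of every $\ell$th bond with the stiffness
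\begin{equation}
B_\ell=\frac K{(1-\lambda)^2}\Big[2-\lambda+\frac{2\lambda^{\ell-1}}{1-\lambda^\ell}\Big]
\end{equation}
per period. Hence the long bond obeys $B_\ell y=F+O(K)$, and $e_\ell=1-F^2/2B_\ell+O(K)$. Equating the
enthalpies per bond of the two phases, we find
\begin{equation}
F_\ell^2=\frac{2+O(K)}{(\ell+1)/B_\ell-\ell/B_{\ell+1}}.
\end{equation}
For $\lambda=1/2$ the limiting values of $F_\ell/\sqrt K$ are approximately $27.3$, $9.26$, and
$5.86$ for $\ell=1,2,3$. As $\lambda\to0$, the first limiting value goes to infinity and all the
others tend to $2$. In this sense the single plateau of the second-neighbor model is a collapsed
cascade.

\section{Conclusions}

A stretched chain with smooth convex-concave bonds and exponentially decaying springs always has a
periodic ground state. The description by uniform and dimerized phases is exact when
$K_1K_3\le K_2^2$. For the weakly coupled Morse chain it fails just beyond this bound. Bistability is
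then replaced by ground states of every degeneracy, and the single plateau by an ordered infinite
sequence. Only the fractions $1/\ell$ of long bonds are locked, in contrast to the devil's staircase of
Ising chains with convex repulsion \cite{bb}, where every rational fraction is locked.

We have not settled the borderline case $V''(y_c)=K/\lambda$ of result (C), nor the order of the phases
when neither (B) nor (D) applies. All results concern statics at zero temperature. The motion of the
solitons of Sec.~V remains to be studied.

\end{document}
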